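\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem*{tmmain}{Main Theorem}
\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem*{assume}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\Jb}{\overline{J}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\pagestyle{plain}
\title{Autoduality follows from seminormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kass's autoduality theorem for stable semiabelic
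varieties and for compactified Jacobians, fine or coarse, of nodal curves.
The Picard scheme of a degeneration is compared with the N\'eron model by
means of torsion line bundles. The only property of the degenerate fiber that
enters is seminormality.
\end{abstract}

\maketitle

This paper gives a simple proof of the autoduality theorem of Kass
\cite{kass}. We begin with the classical result that his theorem extends. Let
$\Jb_K$ be a torsor under an abelian variety $J^0_K$ over a field $K$. A
divisor $\Theta_K\subset\Jb_K$ that defines a principal polarization gives an
isomorphism
\begin{equation}\label{Eqn: Classical}
 \lambda_K\colon J^0_K\to\Pic^0(\Jb_K/K),\qquad
 x\mapsto\calO(\tau_x^*\Theta_K-\Theta_K),
\end{equation}
in which $\tau_x$ stands for the action of $x$. Now suppose that $K$ is the
fraction field of a discrete valuation ring $R$ of residue characteristic
zero. Suppose also that, over $S=\Spec(R)$, the group degenerates to a
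semiabelian variety and the torsor to a singular variety. Kass showed that
\eqref{Eqn: Classical} survives in two important cases.

\begin{tmmain}[Autoduality; Kass]
Let $(\Jb,J^0)$ be one of the following:
\begin{enumerate}
\item a family of stable semiabelic varieties over $S$ whose generic fiber is
a principally polarized abelian torsor;
\item a family of compactified Jacobians, fine or coarse, together with the
generalized Jacobian, for a family of nodal curves $X/S$ with smooth generic
fiber.
\end{enumerate}
Then $\lambda_K$ extends uniquely to an isomorphism of $S$-group schemes
\[
 \lambda\colon J^0\cong\Pic^0(\Jb/S).
\]
In case \textup{(2)}, pullback by any Abel map defined over $S$ is, up to
sign, the inverse of $\lambda$.
\end{tmmain}

The two cases are Corollaries~\ref{Co: Semiabelic} and~\ref{Co: Jacobian}
below. On the special fiber they give $J^0_0\cong\Pic^0(\Jb_0/k)$, where $k$ is
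the residue field. A polarized nodal curve over $k$ can always be smoothed over
$k[[t]]$, so this conclusion holds for the compactified Jacobians of every
nodal curve.

For fine compactified Jacobians, autoduality goes back to
Esteves--Gagn\'e--Kleiman \cite{egk} (irreducible curves), Esteves--Rocha
\cite{er} (tree-like curves), and Melo--Rapagnetta--Viviani \cite{mrv} (all
nodal curves). Those papers, and that of Arinkin \cite{arinkin}, also treat
singularities other than nodes. The remaining cases are due to Kass. He proves
that the total space $\Jb$ has rational singularities, passes to a resolution,
and applies a theorem of P\'epin \cite{pepin} to reach the N\'eron model. His
argument also needs the cohomology of $\calO_{\Jb}$ to commute with base
change. In case (1) these inputs come from Mumford's construction and a
cohomology computation of Alexeev--Nakamura \cite{an}. In case (2) they come
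from deformation theory, Luna slices, Boutot's theorem, and the theory of Du
Bois singularities.

We keep Kass's idea of passing through the N\'eron model, but we use none of
the tools just listed. In their place we prove:

\begin{tmnl}[Comparison]
Let $\Jb/S$ be proper and flat, with generic fiber an abelian torsor. If the
geometric special fiber is seminormal, then $\Pic^0(\Jb/S)$ coincides with the
identity component $N^0$ of the N\'eron model of $\Pic^0(\Jb_K/K)$.
\end{tmnl}

The proof (Theorem~\ref{Theorem: Comparison}) has three steps. Seminormality
makes $\Pic^0(\Jb_0/k)$ semiabelian, so its torsion points are dense. Torsion
line bundles deform, so $\Pic^0(\Jb/S)$ is smooth and therefore maps to $N^0$.
Finally, a torsion line bundle that is trivial on $\Jb_K$ is trivial, so this
map has no kernel.

Case (1) follows at once, since stable semiabelic varieties are seminormal by
definition. For case (2) we observe that the Quot scheme used to construct
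$\Jb$ is, locally in the smooth topology, a power of the curve.

Several ingredients are known, and we prove them here in order to show the
whole argument. The first step is a consequence of a theorem of Traverso
\cite{traverso}, as Geisser \cite{geisser} explains; see also
\cite[\S4]{alexeev02}. The second is an idea of Grothendieck
\cite[\S2]{fga}. It was worked out by Kresch--Mathur
\cite[Proposition~4.8]{km}, who point out that it applies to seminormal
fibers; theirs is the closest precedent for our method. The third step adapts
the classical argument that identifies a semiabelian scheme with the identity
component of a N\'eron model \cite[\S7.4]{blr}. The description of the Quot
scheme is a relative version of one by Oda--Seshadri \cite[\S11]{os}. Our
contribution is to show that these elementary arguments suffice for
autoduality.

Our hypothesis on the characteristic is that of \cite{kass}. It is in force
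everywhere except in Remark~\ref{Remark: CharP}.

\begin{assume}
The residue field $k$ has characteristic $0$.
\end{assume}

\section*{Notation and conventions}

We write $\pi$ for a uniformizer of $R$. The subscripts $K$ and $0$ indicate
generic and special fibers, and $G[n]$ is the kernel of multiplication by $n$
on a commutative group $G$.

A \textbf{semiabelian variety} is an extension of an abelian variety by a
torus. Over an algebraically closed field, its torsion points of order prime to
the characteristic are dense, and its smooth connected subgroups are again
semiabelian. A \textbf{semiabelian scheme} is a smooth separated commutative
group scheme of finite type whose fibers are semiabelian varieties.

Let $Y$ be a scheme of finite type over a field. We call $Y$
\textbf{seminormal} if it is reduced and its normalization
$\nu\colon\widetilde Y\to Y$ has the following property \cite{traverso}: a
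local section of $\nu_*\calO_{\widetilde Y}$ lies in $\calO_Y$ provided that,
for every point $y$ (closed or not), its values at the points over $y$ all
equal a single element of $k(y)$.

\section{Seminormal fibers and the N\'eron model}\label{Section: Comparison}

In this section we prove the comparison theorem. We fix a proper flat morphism
$p\colon\Jb\to S$ whose generic fiber is a torsor under an abelian variety of
dimension $g$, and we impose:

\begin{hypothesis}\label{Hypothesis}
The geometric special fiber of $p$ is seminormal.
\end{hypothesis}

The ring $H^0(\Jb,\calO)$ is finite over $R$ and contained in $K$, so it equals
$R$. Thus the geometric fibers of $p$ are connected as well as reduced, and
$p_*\calO_{\Jb}=\calO_S$ holds after every base change. By Artin's theorem
\cite[\S8.3, Theorem~1]{blr}, the relative Picard functor of such a morphism is
a locally separated algebraic space $P=\Pic(\Jb/S)$, locally of finite type
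over $S$. Its \textbf{identity component} $P^0=\Pic^0(\Jb/S)$ is the union of
the identity components $P^0_K$ and $P^0_0$ of the two fibers. For the moment
$P^0$ is only a subset of $P$. The group $P^0_K$ is an abelian variety of
dimension $g$. It contains every torsion point of $P_K$, because the
N\'eron--Severi group of an abelian variety is torsion-free
\cite[\S8]{mumford}.

Let $N$ be the \textbf{N\'eron model} of $P^0_K$
\cite[\S1.3, Corollary~2]{blr}. This is a smooth separated $S$-group scheme of
finite type with generic fiber $P^0_K$ such that, for $T/S$ smooth, every
$K$-morphism $T_K\to P^0_K$ extends uniquely to an $S$-morphism $T\to N$. By
uniqueness and \'etale descent, $T$ may be an algebraic space. We write $N^0$
for the identity component of $N$.

The formation of $P$, $P^0$, and $N$ commutes with strict henselization (for
$N$, see \cite[\S7.2, Corollary~2]{blr}), and the assertions about them below
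can be checked after this faithfully flat extension. \emph{For the rest of the
section we therefore take $R$ strictly henselian}, so that $k$ is algebraically
closed. A smooth point of $\Jb_0$ then lifts to a section of $p$, and
consequently $P(B)=\Pic(\Jb_B)$ for every local $R$-algebra $B$
\cite[\S8.1, Proposition~4]{blr}.

\begin{lm}\label{Lemma: Semiabelian}
The group $P^0_0$ is a semiabelian variety.
\end{lm}

\begin{proof}
The group is smooth because $k$ has characteristic zero. By Chevalley's
structure theorem, a smooth connected commutative $k$-group is semiabelian
unless it contains $\bbG_a$. So it suffices to show that every homomorphism
$\bbG_a\to P_0$ is zero. Put $Y=\Jb_0$, and represent such a homomorphism by a
line bundle $L$ on $Y\times\bbA^1$ with a trivialization along $Y\times 0$.

Let $T$ be a normal variety over an extension field of $k$, equipped with a
morphism to $Y$. The given trivialization extends uniquely to a trivialization
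$s_T$ of the pullback of $L$ to $T\times\bbA^1$. Indeed, all units on
$T\times\bbA^1$ come from $T$, and so do all line bundles (apply
\cite[II.6.6]{hartshorne} over the regular locus of $T$, and extend across
codimension $2$).

We obtain a trivialization $s$ over the normalization $\widetilde Y$, and a
trivialization $s_y$ over $\Spec k(y)$ for each $y\in Y$. By uniqueness, $s$
and $s_y$ agree over $\Spec k(\tilde y)$ whenever $\nu(\tilde y)=y$. Now fix
$t\in k$ and set $L_t=L|_{Y\times t}$. The nowhere vanishing section $s(t)$ of
$\nu^*L_t$ takes the single value $s_y(t)\in L_t\otimes k(y)$ at all points
over $y$. By seminormality it is a section of $L_t$. Hence $L_t$ is trivial.
\end{proof}

We next record two properties of torsion line bundles.

\begin{lm}\label{Lemma: Torsion}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(a)] The space $P[n]$ is \'etale over $S$.
\item[(b)] If $L$ is a line bundle on $\Jb$ such that $L^{\otimes n}$ and $L_K$
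are trivial, then $L$ is trivial.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $B$ be an Artin local $R$-algebra and $\mathfrak a\subset B$ an ideal
of square zero. Since $B^\times\to(B/\mathfrak a)^\times$ is surjective, the
truncated exponential sequence gives an exact sequence
\[
 0\to H^1(\Jb_B,\mathfrak a\calO)\to P(B)\to P(B/\mathfrak a)
 \to H^2(\Jb_B,\mathfrak a\calO).
\]
Multiplication by $n$ is bijective on the two cohomology groups. Therefore
$P[n](B)\to P[n](B/\mathfrak a)$ is bijective, which is the infinitesimal
criterion for \'etaleness.

(b) The $R$-module $H^0(\Jb,L)$ is free of rank $1$. A generator $s$ is not
divisible by $\pi$, so its restriction to $\Jb_0$ is nonzero. As $\Jb_0$ is
reduced, the restriction of $s^n$ is nonzero too. Thus
$s^n\in H^0(\Jb,L^{\otimes n})\cong H^0(\Jb,\calO)=R$ is a unit, and $s$
vanishes nowhere.
\end{proof}

\begin{pr}\label{Prop: Smooth}
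The subset $P^0$ is an open subgroup of $P$, smooth over $S$ of relative
dimension $g$.
\end{pr}

\begin{proof}
Let $Z\subset P$ be the schematic closure of $P^0_K$, and let $\calK$ be its
ideal. Then $Z$ is $S$-flat with generic fiber $P^0_K$. Each $P[n]$ is flat by
Lemma~\ref{Lemma: Torsion}(a) and has generic fiber inside $P^0_K$, so
$P[n]\to P$ factors through $Z$. Hence $Z_0$ contains all torsion points of
$P^0_0$. By Lemma~\ref{Lemma: Semiabelian} these are dense in the reduced
scheme $P^0_0$, so $Z_0$ contains $P^0_0$ as a subscheme.

This says that $\calK_x\subset\pi\calO_{P,x}$ in the \'etale local ring at any
point $x\in P^0_0$. Because $\calO_{P,x}/\calK_x$ has no $\pi$-torsion, we get
$\calK_x=\pi\calK_x$, and $\calK_x=0$ by Nakayama's lemma. The complement of
the support of $\calK$ is thus a flat open subspace of $P$ that contains
$P^0_0$ and has generic fiber $P^0_K$. Removing from it the closed set
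$P_0\setminus P^0_0$ leaves $P^0$. So $P^0$ is open and flat, and its fibers
are smooth. They are connected, and the fiber dimension is constant along the
identity section, so both have dimension $g$.
\end{proof}

Since $P^0$ is smooth, the identity of $P^0_K$ extends to a morphism
$P^0\to N$. It is a homomorphism by uniqueness of extensions. The fibers of
$P^0$ being connected, we obtain a homomorphism
\[
 f\colon P^0\to N^0.
\]

\begin{tm}[Comparison]\label{Theorem: Comparison}
The homomorphism $f$ is an isomorphism. In particular, $\Pic^0(\Jb/S)$ is a
semiabelian scheme.
\end{tm}

\begin{proof}
Let $x\in\ker(f_0)(k)$ be killed by $n\geq1$. Since $P[n]$ is \'etale and $R$
is henselian, $x$ lifts to a line bundle $L\in P[n](R)$, and $L\in P^0(R)$
because $P^0$ is open. The section $f(L)$ of the \'etale $S$-scheme $N[n]$ is
zero at the closed point, so it is zero. As $f_K$ is the identity, $L_K$ is
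trivial. By Lemma~\ref{Lemma: Torsion}(b), $L$ is trivial, and so $x=0$.

Thus $\ker(f_0)$ is a closed subgroup of a semiabelian variety with no nonzero
torsion point. In characteristic zero such a subgroup is trivial. Both $P^0_0$
and $N^0_0$ are smooth and connected of dimension $g$, so $f_0$ is an
isomorphism. Now $f$ is a morphism of smooth $S$-spaces that is an isomorphism
on each fiber. It is therefore \'etale and universally bijective, hence an
isomorphism.
\end{proof}

\begin{rmk}
The theorem fails if the special fiber is only assumed reduced. For the family
of plane cubics $y^2=x^3+\pi^6$ we have $P^0_0=\bbG_a$, although the generic
fiber has good reduction. On the other hand, the comparison theorem of
\cite{kass} covers some families that violate Hypothesis~\ref{Hypothesis}, such
as $y^2=x^3+\pi$. Theorem~\ref{Theorem: Comparison} replaces that result in the
proof of autoduality, but it does not contain it.
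\end{rmk}

\section{Autoduality for stable semiabelic varieties}\label{Section: Semiabelic}

We return to an arbitrary $R$ and prove case (1) of the Main Theorem. Following
Alexeev \cite{alexeev02}, a \textbf{stable semiabelic variety} over an
algebraically closed field is a connected, equidimensional, \emph{seminormal}
projective scheme with an action of a semiabelian variety of the same
dimension. The action is required to have finitely many orbits, and its
stabilizers must be subtori. A \textbf{family of stable semiabelic varieties}
$(\Jb,J^0)$ consists of a semiabelian scheme $J^0/S$ acting on a proper flat
scheme $\Jb/S$ so that the geometric fibers are stable semiabelic varieties.
The degenerations constructed in \cite{an} and
\cite[Theorem~5.7.1]{alexeev02} are of this kind.

As in \cite{kass}, we use the following standard fact
\cite[\S7.4, Proposition~3]{blr}:
\begin{itemize}
\item[($*$)] If a semiabelian scheme over $S$ has abelian generic fiber, then
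it maps isomorphically onto the identity component of the N\'eron model of that
fiber.
\end{itemize}

\begin{co}[Autoduality]\label{Co: Semiabelic}
Let $(\Jb,J^0)$ be a family of stable semiabelic varieties such that $\Jb_K$ is
a torsor under the abelian variety $J^0_K$, and let $\Theta_K\subset\Jb_K$
define a principal polarization. Then \eqref{Eqn: Classical} extends uniquely
to an isomorphism $\lambda\colon J^0\cong\Pic^0(\Jb/S)$.
\end{co}

\begin{proof}
The isomorphism $\lambda_K$ identifies $N$ with the N\'eron model of $J^0_K$,
so by ($*$) it extends to $J^0\cong N^0$. Hypothesis~\ref{Hypothesis} holds by
definition, so $N^0\cong\Pic^0(\Jb/S)$ by Theorem~\ref{Theorem: Comparison}.
The extension is unique because its source is flat and its target separated.
\end{proof}

We did not assume that $\Theta_K$ extends to a Cartier divisor $\Theta$ on
$\Jb$. When it does, uniqueness shows that
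$\lambda(x)=\tau_x^*\calO(\Theta)\otimes\calO(-\Theta)$.

\begin{rmk}\label{Remark: CharP}
Theorem~\ref{Theorem: Comparison} and Corollary~\ref{Co: Semiabelic} remain
true when $k$ is perfect of positive characteristic, provided that
$h^1(\Jb_0,\calO)=g$. For the families of Alexeev--Nakamura, this equality is
part of \cite[Theorem~4.3]{an}.

To see this, take $R$ strictly henselian. The flat closure $Z$ of $P^0_K$
contains the identity section, so $\dim P^0_0\geq g=h^1(\Jb_0,\calO)$, and
$P^0_0$ is smooth. The proofs of Lemma~\ref{Lemma: Semiabelian},
Lemma~\ref{Lemma: Torsion}(a), and Proposition~\ref{Prop: Smooth} now apply,
with $n$ restricted to integers invertible in $k$. The proof of
Theorem~\ref{Theorem: Comparison} shows that $\ker(f_0)$ is finite. So $f_0$ is
an isogeny, $f$ is flat, and $E=\ker(f)$ is $S$-flat with trivial generic
fiber. The identity section of $E$ is an immersion with schematically dense
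image, hence an open immersion. Thus $E$ is \'etale, and $E(R)=E_0(k)$ is a
finite group. This group is trivial by Lemma~\ref{Lemma: Torsion}(b), whose
proof is valid for all $n$ in any characteristic. Therefore $f_0$ is an
isomorphism, and we conclude as before.
\end{rmk}

\section{Autoduality for compactified Jacobians of nodal curves}
\label{Section: Jacobian}

We turn to case (2). Let $X/S$ be a flat projective family of curves whose
geometric fibers are connected and nodal, with $X_K$ smooth. The total space
$X$ need not be regular. Write $\omega$ for the relative dualizing sheaf. The
\textbf{generalized Jacobian} $J^0=\Pic^0(X/S)$ is a semiabelian scheme
\cite[\S9.4, Theorem~1]{blr}.

Fix a degree $d$ and a relatively ample line bundle $A$. As in \cite{kass}, the
\textbf{compactified Jacobian} $\Jb/S$ is Simpson's projective moduli space of
$A$-semistable, rank $1$, torsion-free sheaves of degree $d$. Its generic fiber
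is the $J^0_K$-torsor $\Pic^d(X_K/K)$.

We recall how $\Jb$ is constructed (\cite[Theorem~1.21]{simpson}; see also
\cite[\S2]{cmkv}, and \cite{langer} for general bases). For a fixed $m\gg0$, an
open subscheme $Q$ of a Quot scheme represents the pairs $(I,b)$, where $I$ is
a sheaf as above and $b$ is a basis of $H^0(I\otimes A^{m})$. If $r$ is the
dimension of this vector space, then $\Jb$ is the good quotient of $Q$ by
$\SL_r$. In particular, $\Jb$ is covered by open subschemes
$\Spec(B^{\SL_r})$ with $\Spec(B)\subset Q$ open and invariant. In
characteristic zero, taking invariants commutes with base change.

\subsection{The seminormality of a compactified Jacobian}

We must check that $\Jb/S$ is flat and satisfies Hypothesis~\ref{Hypothesis}.
Both properties are known: see \cite{kass} for the first, and
\cite[Theorem~5.1]{alexeev04} or \cite[Theorem~B]{cmkv} for the second. We
prove them together by the method of Oda--Seshadri, using the following general
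facts about schemes of finite type over an algebraically closed field.
\begin{itemize}
\item Seminormality is local in the smooth topology and is preserved by
products \cite[\S\S1, 5]{gt}. In particular, a product of nodal curves is
seminormal.
\item The scheme $\Spec(C)$ is seminormal if and only if, for all $u,v\in C$
with $u^3=v^2$, there is a unique $a\in C$ with $a^2=u$ and $a^3=v$
\cite{swan}.
\end{itemize}

\begin{pr}\label{Prop: Seminormal}
The scheme $\Jb$ is flat over $S$, and its geometric special fiber is
seminormal.
\end{pr}

\begin{proof}
We may take $R$ strictly henselian. It is enough to prove both assertions for
$Q$. Indeed, if $B$ has no $\pi$-torsion, then neither does $B^{\SL_r}$. And if
$B/\pi B$ is seminormal, then so is $(B/\pi B)^{\SL_r}$, since the unique
element $a$ attached to an invariant pair $(u,v)$ is itself invariant.

Both assertions hold for the fiber powers $X^n=X\times_S\dots\times_SX$, and
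both are local in the smooth topology. So, given a point $q=(I_0,b_0)\in Q(k)$,
it suffices to construct smooth morphisms
\[
 X^n\longleftarrow W\longrightarrow Q
\]
such that $q$ lies in the image of $W$.

Let $D_0\subset X_0$ be a finite reduced subscheme consisting of the nodes at
which $I_0$ is not invertible, together with some smooth points. We take enough
smooth points on each component that $H^0(\calI_{D_0}\otimes\omega)=0$, and we
let $n$ be the number of points of $D_0$. The sheaf $I_0$ and the ideal
$\calI_{D_0}$ are direct images of line bundles on the same partial
normalization $X_0'$ of $X_0$, and $\Pic(X_0)\to\Pic(X_0')$ is surjective.
Hence $I_0\cong\calI_{D_0}\otimes M_0$ for some line bundle $M_0$. We can
extend $M_0$ to a line bundle $M$ on $X$, because $M_0$ is defined by a divisor
supported at smooth points, and such points lift to sections.

Let $W$ parametrize the tuples $(x_1,\dots,x_n,b)$ of the following kind. The
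$x_i$ are distinct points, possibly nodes, of a fiber of $X/S$. Their union $D$
is such that $\calI_D\otimes M$ is semistable and
$H^0(\calI_D\otimes\omega)=0$. Finally, $b$ is a basis of
$H^0(\calI_D\otimes M\otimes A^m)$. Then $W$ is a $\GL_r$-torsor over an open
subscheme of $X^n$. Sending a tuple to $(\calI_D\otimes M,b)$ defines a
morphism $W\to Q$ whose image contains $q$.

It remains to see that this morphism is smooth. It lands in the open subscheme
$U\subset Q$ where $H^0(I\otimes M^{-1}\otimes\omega)=0$. Over $U$, the first
direct image of $I\otimes M^{-1}\otimes\omega$ is locally free and commutes
with base change. By relative duality, the homomorphisms $\phi\colon I\to M$
are therefore represented by a vector bundle $V\to U$. On $V$, define a
subscheme $D$ of the curve by $\phi(I)=\calI_D\cdot M$. Over the open subset of
$V$ where $D$ has finite fibers, $\phi$ is injective on fibers, so $D$ is finite
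and flat of degree $n$ and $\phi$ identifies $I$ with $\calI_D\otimes M$. Let
$V'$ be the smaller open subset over which $D$ is \'etale. A point of $W$ is
then the same as a point of $V'$ together with an ordering of $D$. Thus
$W\to V'$ is finite \'etale, and $W\to Q$ is smooth.
\end{proof}

\subsection{Autoduality and the Abel map}

The canonical principal polarization of $J^0_K$ gives an isomorphism
$\lambda_K\colon J^0_K\to\Pic^0(\Jb_K/K)$. Over an algebraic closure of $K$, it
is \eqref{Eqn: Classical} for any translate of the theta divisor. A line bundle
$L_K$ of degree $d-1$ on $X_K$ determines an \textbf{Abel map}
$\alpha_K\colon X_K\to\Jb_K$, $x\mapsto L_K(x)$, and it is classical that
$\alpha_K^*=-\lambda_K^{-1}$ (see \cite[\S6]{milne}).

\begin{co}[Autoduality]\label{Co: Jacobian}
The isomorphism $\lambda_K$ extends uniquely to an isomorphism
$\lambda\colon J^0\cong\Pic^0(\Jb/S)$. In particular, for every Abel map
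$\alpha_K$, the pullback $\alpha_K^*$ extends to the isomorphism
$-\lambda^{-1}$. If $\alpha_K$ extends to an $S$-morphism
$\alpha\colon X\to\Jb$, then $\alpha^*=-\lambda^{-1}$.
\end{co}

\begin{proof}
By Proposition~\ref{Prop: Seminormal}, Theorem~\ref{Theorem: Comparison}
applies to $\Jb/S$. Together with ($*$), it extends $\lambda_K$ to
$J^0\cong N^0\cong\Pic^0(\Jb/S)$. These schemes are flat and separated over
$S$, so a morphism between them is determined by its generic fiber. This gives
both the uniqueness of $\lambda$ and the formula for $\alpha^*$.
\end{proof}

\begin{thebibliography}{CMKV15}

\bibitem[Ale02]{alexeev02}
V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action},
Ann. of Math. (2) \textbf{155} (2002), 611--708.

\bibitem[Ale04]{alexeev04}
V.~Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst.
Math. Sci. \textbf{40} (2004), 1241--1265.

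\bibitem[AN99]{an}
V.~Alexeev and I.~Nakamura, \emph{On Mumford's construction of degenerating
abelian varieties}, Tohoku Math. J. (2) \textbf{51} (1999), 399--420.

\bibitem[Ari11]{arinkin}
D.~Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math.
Res. Lett. \textbf{18} (2011), 1215--1226.

\bibitem[BLR90]{blr}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Ergeb.
Math. Grenzgeb. (3), vol.~21, Springer, 1990.

\bibitem[CMKV15]{cmkv}
S.~Casalaina-Martin, J.~L. Kass, and F.~Viviani, \emph{The local structure of
compactified Jacobians}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015),
510--542.

\bibitem[EGK02]{egk}
E.~Esteves, M.~Gagn\'e, and S.~Kleiman, \emph{Autoduality of the compactified
Jacobian}, J. London Math. Soc. (2) \textbf{65} (2002), 591--610.

\bibitem[ER12]{er}
E.~Esteves and F.~Rocha, \emph{Autoduality for curves of compact type},
arXiv:1208.1436.

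\bibitem[Gei09]{geisser}
T.~Geisser, \emph{The affine part of the Picard scheme}, Compos. Math.
\textbf{145} (2009), 415--422; corrected version, arXiv:0704.0479v4.

\bibitem[GT80]{gt}
S.~Greco and C.~Traverso, \emph{On seminormal schemes}, Compositio Math.
\textbf{40} (1980), 325--365.

\bibitem[Gro62]{fga}
A.~Grothendieck, \emph{Technique de descente et th\'eor\`emes d'existence en
g\'eom\'etrie alg\'ebrique. VI. Les sch\'emas de Picard: propri\'et\'es
g\'en\'erales}, S\'eminaire Bourbaki 1961/62, exp.~236, 221--243.

\bibitem[Har77]{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math., vol.~52,
Springer, 1977.

\bibitem[Kas15]{kass}
J.~L. Kass, \emph{Autoduality holds for a degenerating abelian variety},
arXiv:1507.07963.

\bibitem[KM23]{km}
A.~Kresch and S.~Mathur, \emph{Formal GAGA for gerbes}, arXiv:2305.19114.

\bibitem[Lan04]{langer}
A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math.
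J. \textbf{124} (2004), 571--586.

\bibitem[MRV12]{mrv}
M.~Melo, A.~Rapagnetta, and F.~Viviani, \emph{Fourier--Mukai and autoduality
for compactified Jacobians. I}, arXiv:1207.7233.

\bibitem[Mil86]{milne}
J.~S. Milne, \emph{Jacobian varieties}, Arithmetic geometry (Storrs, 1984),
Springer, 1986, 167--212.

\bibitem[Mum70]{mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[OS79]{os}
T.~Oda and C.~S. Seshadri, \emph{Compactifications of the generalized Jacobian
variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[P\'ep13]{pepin}
C.~P\'epin, \emph{Mod\`eles semi-factoriels et mod\`eles de N\'eron}, Math.
Ann. \textbf{355} (2013), 147--185.

\bibitem[Sim94]{simpson}
C.~Simpson, \emph{Moduli of representations of the fundamental group of a
smooth projective variety. I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem[Swa80]{swan}
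R.~G. Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980), 210--229.

\bibitem[Tra70]{traverso}
C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa
(3) \textbf{24} (1970), 585--595.

\end{thebibliography}

\end{document}
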